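\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aut}{\mathrm{aut}}

\title{The Edge Counts of Random Samples\\ Do Not Determine a Graph Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that for every $k$ we are told the distribution of the number of edges spanned by $k$ random vertices of a graphon $W$. Is this enough to recover $W$, up to weak isomorphism? We show that it is not, by exhibiting continuum many different graphons which share all of these distributions. This settles a question asked by Vera T. S\'os in 2012. The construction works for hypergraphs of every uniformity, and for graphs it can be made regular and cospectral.

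Although the edge counts do not determine the graphon, they do determine some of its subgraph densities, and we find out exactly which. The density of $F$ is determined if and only if every component of $F$ is a clique or a clique with one edge removed. We also obtain such a characterization for arbitrary polynomials in subgraph densities. Our construction can be viewed as an ordered version of the additive construction that Shapira and Yuster used in their study of hypergraph cuts.
\end{abstract}

\section{Introduction}\label{intro}

We study how much of the structure of a large dense graph can be read off from the numbers of edges in its subsets. Questions of this kind go back to the theory of quasi-random graphs of Chung, Graham and Wilson \cite{CGW}, who proved that if all vertex sets have the edge count of a random graph, then all small subgraphs appear with the frequency they have in a random graph. Edge counts of cuts were considered by Chung and Graham \cite{CG} and by Shapira and Yuster \cite{SY}, and counts of other subgraphs across cuts in \cite{HL,JS,WWY}. In these results the graph is compared with a random graph. The theory of graph limits, initiated by Lov\'asz and Szegedy \cite{LSz}, allows one to compare two arbitrary graphs. We refer to the book \cite{L} for background.

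We first recall the basic notions. A {\em graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$, where $\Omega$ is $[0,1]$ with the Lebesgue measure $\mu$. We will often take $\Omega=[0,1]\times I$ for a finite probability space $I$. This amounts to the same thing, since one can rescale the $|I|$ intervals and lay them side by side. The {\em $k$-sample} $G(k,W)$ is the random graph on $[k]=\{1,\ldots,k\}$ obtained by picking independent random points $u_1,\ldots,u_k\in\Omega$ and then joining each pair $i,j$ independently with probability $W(u_i,u_j)$. For a graph $F$ on $[k]$, the {\em density} of $F$ in $W$ is
$$
t(F,W)=\int_{\Omega^k}\prod_{ij\in E(F)}W(u_i,u_j)\,du_1\cdots du_k\;,
$$
which is the probability that $G(k,W)$ contains all the edges of $F$. Two graphons are {\em weakly isomorphic} if their $k$-samples have the same distribution for every $k$, or equivalently, if every graph has the same density in both. Weakly isomorphic graphons represent the same graph limit.

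Our subject is what happens when only the number of edges of each sample is recorded.

\begin{definition}\label{defsize}
Let $X_k(W)$ be the number of edges of $G(k,W)$. Graphons $U$ and $W$ are {\em size equivalent} if $X_k(U)$ and $X_k(W)$ have the same distribution for every $k$. A graphon $W$ is {\em size forcing} if every graphon that is size equivalent to $W$ is weakly isomorphic to $W$.
\end{definition}

In 2012 S\'os asked the following question (see \cite{CKP,Cs}).

\begin{problem}[S\'os]\label{sos}
Is every graphon size forcing?
\end{problem}

A positive answer would mean that the convergence of dense graph sequences can be defined using edge counts alone. The first case to be settled was the quasi-random one.

\begin{theo}[Cs\'oka \cite{Cs}; Fox, {\L}uczak and S\'os, see \cite{CKP}]\label{theoconst}
Every constant graphon is size forcing.
\end{theo}

A {\em step graphon} is one for which $[0,1]$ can be split into finitely many intervals, its {\em steps}, so that the graphon is constant on the product of any two of them. Cooley, Kang and Pikhurko \cite{CKP} investigated Problem \ref{sos} for graphons with two steps, and gave a positive answer for a $3$-dimensional family of such graphons. To the best of our knowledge, the general question has remained open.

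Our first result, described in Subsection \ref{subsecneg}, is that the answer to Problem \ref{sos} is negative. Our second result, described in Subsection \ref{subsecchar}, identifies the subgraph densities that can nonetheless be recovered from edge counts.

\subsection{A negative answer for graphs and hypergraphs}\label{subsecneg}

It takes no extra effort to treat $r$-uniform hypergraphs for all $r\geq2$. An {\em $r$-kernel} is a symmetric measurable function $W:\Omega^r\to[0,1]$. Its $k$-sample is the $r$-uniform hypergraph in which each set $\{i_1,\ldots,i_r\}$ is an edge independently with probability $W(u_{i_1},\ldots,u_{i_r})$. Weak isomorphism and size equivalence are defined through the samples, as before.

The extension to $r>2$ follows the pattern of the hypergraph $C_r(n,p)$, with which Shapira and Yuster \cite{SY} showed that the edge counts of balanced cuts do not force quasi-randomness. (The case $r=2$ is due to Chung and Graham \cite{CG}.) Its vertex set consists of two halves $A$ and $B$, and an $r$-set with $j$ vertices in $A$ is an edge with probability $2pj/r$. The key feature of this probability is that it is {\em additive}: each vertex of $A$ contributes $2p/r$ to it. The expected number of edges in a balanced cut therefore collapses to a sum over single vertices, and this sum does not depend on how $A$ is spread among the classes of the cut.

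We will also use additivity to hide structure from an edge count. However, Problem \ref{sos} concerns entire distributions, so additivity in expectation does not suffice. Observe that $C_r(n,1/2)$ can be generated by letting each $r$-set choose one of its members at random, and declaring it an edge if the chosen member lies in $A$. We make all these choices at once, by giving each vertex a random {\em priority} and letting each $r$-set choose its member of highest priority. An $r$-set with $j$ vertices in $A$ is still an edge with probability $j/r$. But now the number of edges is {\em exactly} a sum over single vertices, and it turns out to be independent of the values of the priorities. We are then free to attach a third class of vertices according to these values.

\begin{definition}[$W^r_S$]\label{defW}
Let $\Omega=[0,1]\times\{A,B,C\}$, where $A,B,C$ have probabilities $1/4,1/4,1/2$. We call $x$ the {\em priority} and $i$ the {\em label} of the point $(x,i)$. For a measurable set $S\subseteq[0,1]$, let $W^r_S$ be the $r$-kernel which equals $1$ on an $r$-tuple of points in the following two cases, and equals $0$ otherwise.
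\begin{itemize}
\item No point has label $C$, and the point of highest priority has label $A$.
\item Exactly one point has a label other than $C$, and its priority belongs to $S$.
\end{itemize}
\end{definition}

Ties between priorities have probability zero, and we ignore them throughout.

\begin{theo}\label{theomain}
Let $r\geq2$ and let $S,T\subseteq[0,1]$ satisfy $\mu(S)=\mu(T)$. Then $W^r_S$ and $W^r_T$ are size equivalent. They are weakly isomorphic only if $\mu(S\triangle T)=0$. In particular, the answer to Problem \ref{sos} is negative.
\end{theo}

For a concrete example, take $r=2$, $S=[0,1/2]$ and $T=[1/2,1]$. The two graphons are size equivalent, while the star $K_{1,3}$ has density $65/512$ in the first and $71/512$ in the second. So their $4$-samples already differ. This is as early as possible, since a graph on three vertices is determined by its number of edges.

The graphons of Theorem \ref{theomain} take only the values $0$ and $1$, and they can be told apart by their degrees. One may therefore hope for a positive answer close to the graphons of Theorem \ref{theoconst}, or when the degrees, the spectrum and finitely many further densities are also prescribed. The next theorem rules out both possibilities. We call $W$ {\em $p$-regular} if $\int W(u,v)\,dv=p$ for almost every $u$.

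\begin{theo}\label{theorobust}
For each of the following two requirements, there is a family of continuum many size equivalent graphons, no two of them weakly isomorphic, which satisfies it.
\begin{enumerate}
\item[(a)] All members $W$ satisfy $\|W-W_0\|_\infty\leq\epsilon$, where $W_0$ is any given step graphon and $\epsilon>0$ is any given number.
\item[(b)] All members are $1/2$-regular and have the same nonzero eigenvalues, with multiplicities. Moreover, for every $\ell$ there are two members whose $\ell$-samples have the same distribution.
\end{enumerate}
\end{theo}

Since step graphons are dense in the $L^1$ norm, part (a) shows that so are the graphons which are not size forcing.

\subsection{A characterization of the densities determined by edge counts}\label{subsecchar}

Call a function $f$ on graphons {\em size determined} if $f(U)=f(W)$ whenever $U$ and $W$ are size equivalent. Problem \ref{sos} asks whether $t(F,\cdot)$ is size determined for every $F$. We have seen that this fails for $K_{1,3}$. On the other hand it holds for cliques, as $t(K_k,W)$ is the probability that $X_k(W)=\binom k2$. So it is natural to ask where the boundary lies. We answer this for all polynomials in the densities.

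Isolated vertices do not affect $t(F,W)$, and a product of densities is the density of a disjoint union. Hence every polynomial in the densities can be written as
\begin{equation}\label{eqf}
f(W)=\sum_H \frac{a_H}{\aut(H)}\,t(H,W)\;.
\end{equation}
Here $H$ ranges over the isomorphism classes of graphs without isolated vertices, $\aut(H)$ is the number of automorphisms of $H$, and only finitely many of the reals $a_H$ are nonzero. The graph with no vertices accounts for the constant term.

\begin{definition}\label{deftype}
The {\em type} of a graph with components $H_1,\ldots,H_s$ is the multiset of the pairs $(v(H_i),e(H_i))$, where $v(\cdot)$ and $e(\cdot)$ denote the numbers of vertices and edges.
\end{definition}

\begin{theo}\label{theochar}
The following are equivalent for a function $f$ of the form (\ref{eqf}).
\begin{enumerate}
\item[(i)] $f$ is size determined.
\item[(ii)] $a_H=a_{H'}$ whenever $H$ and $H'$ have the same type.
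\item[(iii)] $f(W)$ is a polynomial in finitely many of the probabilities $\Prob(X_k(W)=m)$.
\end{enumerate}
\end{theo}

Note that (i) allows $f$ to depend on the infinitely many distributions of $X_2,X_3,\ldots$ in an arbitrary way, for instance through their behavior as $k\to\infty$. The theorem says that this freedom yields no polynomials beyond the obvious ones. For a single graph we get the following.

\begin{coro}\label{corosingle}
Let $F$ be a graph on $k$ vertices.
\begin{enumerate}
\item[(a)] The density $t(F,\cdot)$ is size determined if and only if every component of $F$ is a clique or a clique with one edge removed.
\item[(b)] The probability that the $k$-sample is isomorphic to $F$ is size determined if and only if $F$ or its complement has at most one edge.
\end{enumerate}
\end{coro}

For example, edge counts do not determine the density of the $4$-cycle, which is the standard measure of quasi-randomness, although by Theorem \ref{theoconst} they do determine whether a graphon is quasi-random.

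Shapira and Yuster \cite{SY} proved that the copies of $C_r(n,p)$, together with the random hypergraph, affinely span all solutions of their cut equations. Theorem \ref{theochar} is a result in the same spirit, since its proof shows that a single construction detects every polynomial that is not size determined.

\subsection{Organization}

Section \ref{secmain} contains the proof of Theorem \ref{theomain}. In Section \ref{secgeneral} we extend the construction to a wider class of graphons and deduce Theorem \ref{theorobust}. Section \ref{secslide} collects two facts about the operation of sliding an edge of a graph. In Section \ref{secstruct} we show that the coefficients of a size determined polynomial are invariant under this operation, and derive Theorem \ref{theochar} and Corollary \ref{corosingle}. We close in Section \ref{secopen} with a question about statistics richer than the number of edges.

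\section{Edge Counts Do Not Determine a Graphon}\label{secmain}

We begin by computing the distribution of $X_k(W^r_S)$. The probabilistic fact we need is classical: sorting independent, identically distributed labels by independent priorities leaves them independent of the priorities. It is the reason that rank tests in statistics are distribution-free. Indeed, for $r=2$ the first sum in (\ref{eqadd}) below is Wilcoxon's signed-rank statistic \cite{Wi} with the ranks shifted by one, and the points labelled $A$ or $B$ span a random threshold graph of the kind studied by Diaconis, Holmes and Janson \cite{DHJ}.

\begin{lemma}\label{lemcount}
If $\mu(S)=s$ then for every $k$,
$$
\E\, z^{X_k(W^r_S)}=2^{-k}\sum_{m=0}^k\binom km\left(1-s+sz^{\binom{k-m}{r-1}}\right)^m\prod_{j=1}^{m}\frac{1+z^{\binom{j-1}{r-1}}}{2}\;.
$$
\end{lemma}

\paragraph{Proof:} Let $J\subseteq[k]$ be the set of vertices whose label is not $C$. It is a uniformly random subset of $[k]$. Condition on $J$ and put $m=|J|$. The priorities of the vertices of $J$ are then uniform in $[0,1]$, their labels are uniform in $\{A,B\}$, and these $2m$ variables are independent.

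List the vertices of $J$ in increasing order of priority. Let $\xi_j=1$ if the $j$th vertex of the list has label $A$, and let $\xi_j=0$ otherwise. Let $N$ be the number of vertices of $J$ with priority in $S$. The $j$th vertex has the highest priority in exactly $\binom{j-1}{r-1}$ of the $r$-subsets of $J$. An edge that is not contained in $J$ consists of one of the $N$ vertices just counted and $r-1$ vertices outside $J$. Therefore
\begin{equation}\label{eqadd}
X_k(W^r_S)=\sum_{j=1}^m\binom{j-1}{r-1}\xi_j+\binom{k-m}{r-1}N\;.
\end{equation}
Once the priorities are fixed, $(\xi_1,\ldots,\xi_m)$ is a fixed permutation of $m$ independent fair bits, and so it is uniform in $\{0,1\}^m$. This vector is thus independent of the priorities, and in particular of $N$. As $N$ is binomial with parameters $m$ and $s$, the formula follows from (\ref{eqadd}). \qed

\bigskip

To tell the kernels apart we use their degrees. The {\em degree} of a point $u$ in an $r$-kernel $W$ is
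$$
d_W(u)=\int_{\Omega^{r-1}} W(u,u_2,\ldots,u_r)\,du_2\cdots du_r\;,
$$
and the {\em degree distribution} of $W$ is the distribution of $d_W(u)$ for a random $u$. Its $\ell$th moment is the probability that the sample on $1+\ell(r-1)$ vertices contains $\ell$ prescribed edges which share one vertex and are otherwise disjoint. A distribution on $[0,1]$ is determined by its moments, so weakly isomorphic kernels have the same degree distribution.

\begin{lemma}\label{lemdegree}
If $W^r_S$ and $W^r_T$ have the same degree distribution then $\mu(S\triangle T)=0$.
\end{lemma}

\paragraph{Proof:} Consider a point of priority $x$ and label $A$ or $B$, along with $r-1$ random points. With probability $2^{1-r}$ all the random points have label $C$, and then we get an edge if and only if $x\in S$. With probability $2^{1-r}$ none of them has label $C$. In this case the given point has the highest priority with probability $x^{r-1}$, and if it does not, we get an edge with probability $1/2$. There is no edge in any other case. Writing $D=2^{r-1}d_{W^r_S}$, we obtain
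\begin{equation}\label{eqdeg}
D(x,A)=\frac{1+x^{r-1}}2+\one_S(x)\;,\qquad D(x,B)=\frac{1-x^{r-1}}2+\one_S(x)\;.
\end{equation}
Similarly, $D(x,C)=(r-1)\mu(S)$. So the distribution of $D$ consists of an atom of mass $1/2$, coming from the label $C$, and of a non-atomic part $\nu$, coming from the labels $A$ and $B$. By (\ref{eqdeg}), for every $0\leq y\leq1$ we have
$$
\nu\left(\left(\frac{3+y^{r-1}}2,\infty\right)\right)=\frac14\,\mu(S\cap(y,1])\;.
$$
Hence $\mu(S\cap(y,1])=\mu(T\cap(y,1])$ for all $y$, which implies that $\one_S=\one_T$ almost everywhere. \qed

\paragraph{Proof of Theorem \ref{theomain}:} The formula of Lemma \ref{lemcount} involves $S$ only through $\mu(S)$, so $W^r_S$ and $W^r_T$ are size equivalent. If they are weakly isomorphic then they have the same degree distribution, and Lemma \ref{lemdegree} gives $\mu(S\triangle T)=0$. \qed

\bigskip

Let us verify the numbers quoted after Theorem \ref{theomain}. When $r=2$ and $\mu(S)=1/2$, the points labelled $C$ have degree $1/4$, and (\ref{eqdeg}) gives
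\begin{eqnarray*}
t(K_{1,3},W^2_S)&=&\frac1{128}+\frac1{256}\int_{[0,1]\setminus S}(2+6x^2)\,dx+\frac1{256}\int_S(54+18x^2)\,dx\\
&=&\frac18+\frac3{64}\int_Sx^2\,dx\;.
\end{eqnarray*}
The last integral is $1/24$ for $[0,1/2]$ and $7/24$ for $[1/2,1]$, so the densities are $65/512$ and $71/512$.

We end this section with the same example in terms of finite graphs. Let $n=4q$ with $q$ even, and take vertices $a_1,\ldots,a_q,b_1,\ldots,b_q$ together with a set $C$ of $2q$ further vertices. Join $a_i$ to $a_j$ and $b_j$ for all $j<i$. To obtain $G$, join all of $C$ to $a_i$ and $b_i$ for $i\leq q/2$. To obtain $G'$, do so for $i>q/2$ instead. A random $k$-set contains one of the pairs $\{a_i,b_i\}$ with probability at most $k^2/4n$. Conditioned on containing none, its number of edges is given by (\ref{eqadd}), and it has the same distribution in $G$ and in $G'$. So for every $k$, the two edge count distributions are within total variation distance $k^2/4n$. On the other hand, $G$ has maximum degree $7q/2-2$, while $a_{q/2+j}$ has degree $7q/2-2+j$ in $G'$. Thus at least $\frac12\sum_{j\leq q/2}j\geq n^2/256$ edges must be changed to make the two graphs isomorphic.

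\section{Counter-Examples with Additional Properties}\label{secgeneral}

The proof of Lemma \ref{lemcount} used only that the edges inside $J$ are governed by the sorted sequence of labels. We may therefore allow more labels. We may also allow two kinds of vertices outside $J$, those which see only the priorities in $J$ and those which see only the labels.

\begin{definition}[Priority family]\label{deffamily}
Let $I$ be a finite probability space which is partitioned into sets $L$, $P$ and $Q$. Let $K:I^2\to[0,1]$ and $h_0,h_1:P\to[0,1]$, where $K(i,j)=K(j,i)$ unless both $i$ and $j$ are in $L$. For a measurable $S\subseteq[0,1]$, let $W_S$ be the graphon on $[0,1]\times I$ whose value on the unordered pair of points $(x,i),(y,j)$ is
\begin{itemize}
\item $K(i,j)$, if $i,j\in L$ and $x>y$;
\item $h_{\one_S(x)}(j)$, if $i\in L$ and $j\in P$;
\item $K(i,j)$, if $i\in L$ and $j\in Q$, or if $i,j\notin L$.
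\end{itemize}
We call the collection of the graphons $W_S$ a {\em priority family}.
\end{definition}

The graphons $W^2_S$ form a priority family with $L=\{A,B\}$, $P=\{C\}$ and $Q=\emptyset$.

\begin{lemma}\label{lemfamily}
In a priority family, $W_S$ and $W_T$ are size equivalent whenever $\mu(S)=\mu(T)$.
\end{lemma}

\paragraph{Proof:} Given the points $u_1,\ldots,u_k$, the variable $X_k(W_S)$ is a sum of independent Bernoulli variables. Its conditional distribution depends only on the multiset ${\cal M}$ of the numbers $W_S(u_a,u_b)$ with $a<b$. It is thus enough to show that the distribution of ${\cal M}$ depends on $S$ only through $\mu(S)$.

Condition on the set $J$ of vertices with label in $L$, and on the labels of all the other vertices. Let $m=|J|$, let $w=(w_1,\ldots,w_m)$ be the labels of the vertices of $J$ in increasing order of priority, and let $N$ be the number of these priorities that lie in $S$. Then ${\cal M}$ consists of the following numbers.
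\begin{itemize}
\item The numbers $K(w_b,w_a)$ for $1\leq a<b\leq m$.
\item For each vertex with a label $j\in P$, the number $h_1(j)$ taken $N$ times and the number $h_0(j)$ taken $m-N$ times.
\item For each vertex with a label $j\in Q$, the numbers $K(w_1,j),\ldots,K(w_m,j)$.
\item The numbers that come from pairs outside $J$, which are fixed by the conditioning.
\end{itemize}
So ${\cal M}$ is a function of $(w,N)$, and this function does not involve $S$. Given the priorities, $w$ is a fixed permutation of $m$ independent random labels, each distributed as a random element of $I$ conditioned to lie in $L$. Hence $w$ is independent of $N$, and its distribution does not involve $S$. Finally, $N$ is binomial with parameters $m$ and $\mu(S)$. \qed

\bigskip

We now turn to Theorem \ref{theorobust}. For the first part we plant a rescaled copy of $W^2_S$ inside one step.

\paragraph{Proof of Theorem \ref{theorobust}(a):} We may assume that $\epsilon\leq1$. Let $Z$ be a step of $W_0$ of positive measure, let $p$ be the value of $W_0$ on $Z^2$, and put $p'=(1-\epsilon)p$. Identify $Z$, with its normalized measure, with the space of Definition \ref{defW}. For $\mu(S)=1/2$, let $U_S$ equal $p'+\epsilon W^2_S$ on $Z^2$ and equal $W_0$ elsewhere. Then $U_S$ is a graphon and $\|U_S-W_0\|_\infty\leq\epsilon$.

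Condition on the steps that contain the $k$ sampled points, and suppose that $m$ points lie in $Z$. The number of edges that are not inside $Z$ is independent of the number of edges inside $Z$, and its distribution does not depend on $S$. The number $Y$ of pairs inside $Z$ on which $W^2_S=1$ is distributed as $X_m(W^2_S)$. Given $Y$, the number of edges inside $Z$ is the sum of two independent binomial variables, with parameters $(Y,p'+\epsilon)$ and $(\binom m2-Y,p')$. By Lemma \ref{lemcount}, all the graphons $U_S$ are size equivalent.

Outside $Z$ the degrees of $U_S$ do not depend on $S$. On $Z$ they equal $c+\epsilon\mu(Z)d_{W^2_S}$, where the constant $c$ does not depend on $S$. So the degree distribution of $U_S$ determines that of $W^2_S$, and by Lemma \ref{lemdegree} it determines $S$ up to a null set. Taking one set $S$ from each class modulo null sets gives the required family. \qed

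\bigskip

For the second part we insert signs, so that the dependence on $S$ cancels in the degrees and in the spectrum. The eigenvalues of a graphon $W$ are those of the integral operator with kernel $W$ on $L^2(\Omega)$. We will use the theorem of Borgs, Chayes and Lov\'asz \cite{BCL} (see also \cite{L}) that if $U$ and $W$ are weakly isomorphic graphons on $[0,1]$, then there are measure preserving maps $\phi,\psi:[0,1]\to[0,1]$ with $U(\phi(x),\phi(y))=W(\psi(x),\psi(y))$ almost everywhere. It implies that the distribution of
$$
q_W(u)=\int_\Omega(2W(u,v)-1)^2\,dv\;,
$$
for a random $u$, is invariant under weak isomorphism.

\paragraph{Proof of Theorem \ref{theorobust}(b):} Let $L$ consist of the four pairs $(\xi,\sigma)\in\{0,1\}\times\{-1,1\}$, each of probability $1/8$. Let $P$ consist of the two labels $\tau\in\{-1,1\}$, each of probability $1/4$, and let $Q=\emptyset$. For $S$ of measure $1/3$ put $g_S=\one_S-1/3$. Define symmetric functions $R$ and $R_S$ on pairs of points by
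$$
R\big((x,\xi,\sigma),(y,\xi',\sigma')\big)=\tfrac12\,\xi\sigma\sigma'\quad\mbox{for }x>y\;,
\qquad
R_S\big((x,\xi,\sigma),(y,\tau)\big)=\tau g_S(x)\;.
$$
Here $R$ vanishes unless both labels are in $L$, and $R_S$ vanishes unless exactly one label is in $L$. The graphons $W_S=(1+R+R_S)/2$ belong to one priority family, so they are size equivalent by Lemma \ref{lemfamily}.

Averaging over $\sigma'$ shows that the operator $R$ annihilates every function that does not depend on the sign $\sigma$. In particular, it annihilates the constants and the range of $R_S$. The operator $R_S$ also annihilates the constants, as both $\tau$ and $g_S$ have mean zero. Thus $W_S$ is $1/2$-regular, and the product of any two of the three self-adjoint operators with kernels $1$, $R$ and $R_S$ is zero. The nonzero eigenvalues of $2W_S$ are therefore those of these three operators taken together. The first two operators do not depend on $S$. The third has kernel $f_1(u)f_2(v)+f_2(u)f_1(v)$, where $f_1$ equals $g_S(x)$ on the points with label in $L$, $f_2$ equals $\tau$ on the points with label in $P$, and both vanish elsewhere. These two functions are orthogonal, with $\|f_1\|_2^2=1/9$ and $\|f_2\|_2^2=1/2$. So the nonzero eigenvalues of $R_S$ are $\pm1/\sqrt{18}$ for every $S$.

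Next we recover $S$. The function $q=q_{W_S}$ equals $1/9$ on the points with label in $P$, and
$$
q(x,\xi,\sigma)=\frac18\left(\xi x+\frac{1-x}2\right)+\frac{g_S(x)^2}2\;.
$$
The first term lies in $[0,1/8]$. The second is $2/9$ for $x\in S$ and $1/18$ for $x\notin S$. Since $1/8+1/18<2/9$, for every $0\leq y\leq1$ we have
$$
\Prob\left(q>\frac29+\frac{1+y}{16}\right)=\frac14\,\mu(S\cap(y,1])\;.
$$
It follows that $W_S$ and $W_T$ are weakly isomorphic only if $\mu(S\triangle T)=0$. As before, we take one set $S$ from each class modulo null sets.

Finally, fix $\ell$ and let $M=2^{\binom\ell2}$. For $\theta=(\theta_0,\ldots,\theta_M)\in[0,1]^{M+1}$ define
$$
S(\theta)=\bigcup_{i=0}^{M}\left[\frac{3i+\theta_i}{3(M+1)},\frac{3i+\theta_i+1}{3(M+1)}\right]\;.
$$
These sets have measure $1/3$, and any two of them differ on a set of positive measure. Let $\Phi(\theta)\in\mathbb{R}^M$ be the distribution of $G(\ell,W_{S(\theta)})$. The $\ell$-samples of $W_S$ and $W_T$ can be coupled so that they agree unless some priority falls in $S\triangle T$, and so $\Phi$ is continuous. The cube $[0,1]^{M+1}$ contains an $M$-dimensional sphere, and by the Borsuk--Ulam theorem $\Phi$ takes the same value at two antipodal points of this sphere. These points give the two required members. \qed

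\section{Sliding Edges in Graphs}\label{secslide}

In this section we prepare the graph-theoretic part of the proof of Theorem \ref{theochar}.

\begin{definition}[Slide]\label{defslide}
Let $a,b,c$ be distinct vertices of a graph, such that $ca$ and $ab$ are edges and $cb$ is not. Replacing the edge $ca$ with $cb$ is called a {\em slide} along $ab$.
\end{definition}

A slide can be undone by another slide. It changes neither the vertex set nor the number of edges of any component, so it preserves the type. The converse is known from the study of distances between graphs, see Johnson \cite{Jo}. We include a proof for completeness.

\begin{lemma}\label{lemslide}
If $F$ and $F'$ have the same type, then some sequence of slides transforms $F$ into a graph isomorphic to $F'$.
\end{lemma}

\paragraph{Proof:} Treating each component separately, we may assume that $F$ and $F'$ are connected, and that they have the same vertex set $V$ and the same number of edges. Fix $w\in V$. If $w$ is not adjacent to all other vertices, then there is a path $w,a,c$ with $c$ not adjacent to $w$. Sliding $ca$ to $cw$ increases the degree of $w$. We may thus assume that $w$ is adjacent to all other vertices in both graphs.

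Now let $a,b,c\in V\setminus\{w\}$ be distinct, and suppose that $ca$ is an edge and $cb$ is not. Slide $cw$ to $cb$ along $wb$, and then slide $ca$ to $cw$ along $aw$. The net effect is to replace $ca$ with $cb$. So for any two intersecting pairs in $V\setminus\{w\}$ we can exchange their status, as edge or non-edge, without changing anything else. The line graph of a clique is connected, and hence these transpositions generate all permutations of the pairs in $V\setminus\{w\}$. Since $F-w$ and $F'-w$ have the same number of edges, one of these permutations takes $F$ to $F'$. \qed

\begin{lemma}\label{lemunique}
A connected graph is the only graph of its type, up to isomorphism, if and only if it is a clique or a clique with one edge removed.
\end{lemma}

\paragraph{Proof:} The ``if'' part is clear. Suppose that $F$ is connected, has $k$ vertices, and is the only graph of its type. Then every slide produces a copy of $F$. By the first step of the previous proof, $F$ has a vertex $w$ of degree $k-1$. Sliding $ca$ to $cb$ changes the sum of the squares of the degrees by $2(d(b)-d(a)+1)$. Hence
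\begin{equation}\label{eqpath}
d(b)=d(a)-1\quad\mbox{for every induced path }c,a,b\;.
\end{equation}
If $b$ and $c$ are not adjacent, then applying (\ref{eqpath}) to $c,w,b$ gives $d(b)=k-2$. So the non-edges of $F$ form a matching. If there were two non-edges $bc$ and $aa'$, then $c,a,b$ would be an induced path with $d(a)=d(b)$, contrary to (\ref{eqpath}). \qed

\section{The Structure of Size Determined Polynomials}\label{secstruct}

The main step in the proof of Theorem \ref{theochar} is to turn each slide into a linear equation on the coefficients $a_H$. We use a priority family with one label for each vertex of the graph, and let the sizes of the classes and the densities between them vary. The equation is read off from the copies that have exactly one vertex in each class.

\begin{lemma}\label{lemcoef}
Suppose that the function $f$ in (\ref{eqf}) is size determined. If $F$ has no isolated vertices and $F'$ is obtained from $F$ by a slide, then $a_F=a_{F'}$.
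\end{lemma}

\paragraph{Proof:} Number the vertices $1,\ldots,k$ so that $F'$ is obtained by sliding the edge $\{1,3\}$ to $\{2,3\}$ along $\{1,2\}$. Let $\alpha_1,\ldots,\alpha_k$ be positive reals with sum less than $1$. Let $I=\{0,1,\ldots,k\}$, where each $i\geq1$ has probability $\alpha_i$ and $0$ has the remaining probability. For distinct $i,j\in[k]$ choose $z_{ij}=z_{ji}\in(0,1)$, subject only to the condition $z_{13}=z_{23}$. We regard $z_{13}$ and $z_{23}$ as a single variable.

Let $W_S$ be the graphon on $[0,1]\times I$ which vanishes when the two labels are equal or one of them is $0$, and which for $1\leq i<j\leq k$ is given by
$$
W_S\big((x,i),(y,j)\big)=
\begin{cases}
z_{12}\,\one_{x>y} & \mbox{if }(i,j)=(1,2),\\
z_{13}\,\one_S(x) & \mbox{if }j=3,\\
z_{ij} & \mbox{if }j\geq4.
\end{cases}
$$
This is a priority family with $L=\{1,2\}$, $P=\{3\}$ and $Q=\{0,4,\ldots,k\}$. Take $S=[1/2,1]$ and $T=[0,1/2]$. By Lemma \ref{lemfamily} we have $f(W_S)=f(W_T)$ for every choice of the $\alpha_i$ and the $z_{ij}$.

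Let $H$ be a graph without isolated vertices, and expand $t(H,W_S)$ according to the labels of the vertices of $H$. A labelling contributes nothing if it uses the label $0$ or gives two adjacent vertices the same label. Hence
$$
t(H,W_S)=\sum_{\phi}\beta_S(H,\phi)\prod_{u\in V(H)}\alpha_{\phi(u)}\prod_{uv\in E(H)}z_{\phi(u)\phi(v)}\;,
$$
where $\phi$ ranges over the proper colorings $V(H)\to[k]$, and $\beta_S(H,\phi)$ is an integral over the priorities that does not depend on the $\alpha_i$ or the $z_{ij}$. So $f(W_S)-f(W_T)$ is a polynomial in these variables. It vanishes on a nonempty open set, and therefore all its coefficients are zero.

Consider the coefficient of the monomial
$$
\alpha_1\cdots\alpha_k\prod_{ij\in E(F)}z_{ij}\;.
$$
A pair $(H,\phi)$ gives this monomial exactly when $\phi$ is a bijection, and the image of $H$ contains precisely one of the pairs $\{1,3\},\{2,3\}$ and agrees with $F$ on all other pairs. In other words, the image must be $F$ or $F'$. Every graph on $[k]$ that is isomorphic to $H$ is the image of $H$ under exactly $\aut(H)$ bijections. The integral over the priorities equals
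$$
\int_0^1\!\!\int_0^1\one_{x_1>x_2}\one_S(x_1)\,dx_1dx_2=\int_Sx\,dx
$$
when the image is $F$, and it equals
$$
\int_0^1\!\!\int_0^1\one_{x_1>x_2}\one_S(x_2)\,dx_1dx_2=\int_S(1-x)\,dx
$$
when the image is $F'$. Thus the coefficient is $\frac38a_F+\frac18a_{F'}$ in $f(W_S)$, and it is $\frac18a_F+\frac38a_{F'}$ in $f(W_T)$. Equating the two gives $a_F=a_{F'}$. \qed

\paragraph{Proof of Theorem \ref{theochar}:} It is clear that (iii) implies (i), and Lemmas \ref{lemslide} and \ref{lemcoef} show that (i) implies (ii). That (ii) implies (iii) follows from the standard exponential formula, as we now explain. For $v\geq2$ let
$$
c_{v,e}(W)=\sum_H\frac{t(H,W)}{\aut(H)}\;,
$$
where $H$ ranges over the isomorphism classes of connected graphs with $v$ vertices and $e$ edges. Suppose that a graph consists of $m_i$ copies of $H_i$, for some pairwise non-isomorphic connected graphs $H_i$. Then its density is $\prod_it(H_i,W)^{m_i}$ and it has $\prod_im_i!\,\aut(H_i)^{m_i}$ automorphisms. So if $\rho$ is a type of graphs without isolated vertices, in which the pair $(v,e)$ appears $n_{v,e}$ times, then the multinomial theorem gives
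\begin{equation}\label{eqtype}
\sum_{H\text{ of type }\rho}\frac{t(H,W)}{\aut(H)}=\prod_{v,e}\frac{c_{v,e}(W)^{n_{v,e}}}{n_{v,e}!}\;.
\end{equation}
If (ii) holds then $f$ is a finite linear combination of such sums, and hence a polynomial in the $c_{v,e}$.

It remains to express $c_{v,e}$ through the edge counts. Expanding over the subsets of the edge set of the sample, we have $\E(1+y)^{X_k(W)}=\sum_Hy^{e(H)}t(H,W)$, where the sum is over all graphs on $[k]$. Each isomorphism class appears in this sum $k!/\aut(H)$ times. Together with (\ref{eqtype}), this gives the identity of formal power series
$$
\sum_{k\geq0}\frac{x^k}{k!}\,\E(1+y)^{X_k(W)}=\exp\Big(x+\sum_{v\geq2}\sum_ec_{v,e}(W)\,x^vy^e\Big)\;,
$$
in which $X_0=X_1=0$ and the term $x$ accounts for isolated vertices. Taking the formal logarithm, we see that $c_{v,e}(W)$ is a polynomial in the probabilities $\Prob(X_k(W)=m)$ with $k\leq v$. \qed

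\paragraph{Proof of Corollary \ref{corosingle}:} For part (a) we may delete the isolated vertices of $F$. By Theorem \ref{theochar}, $t(F,\cdot)$ is size determined if and only if $F$ is the only graph of its type. This holds if and only if each component of $F$ is the only graph of its type, and we finish by Lemma \ref{lemunique}.

As for part (b), if $F$ or its complement has at most one edge, then $G(k,W)$ is isomorphic to $F$ exactly when $X_k(W)=e(F)$. Conversely, suppose that the probability in question is size determined and that $k\geq2$. Replacing $W$ with $1-W$ preserves size equivalence and complements the samples. So we may replace $F$ with its complement, and thus assume that $F$ is connected. Take $V(F)=[k]$. By inclusion-exclusion, the probability that $G(k,W)$ is isomorphic to $F$ is
$$
\frac{k!}{\aut(F)}\sum_{H\supseteq F}(-1)^{e(H)-e(F)}\,t(H,W)\;,
$$
where $H$ ranges over the graphs on $[k]$ that contain $F$. The only graph with $e(F)$ edges in this sum is $F$ itself. Theorem \ref{theochar} now shows that $F$ is the only graph of its type, and by Lemma \ref{lemunique} its complement has at most one edge. \qed

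\section{An Open Problem}\label{secopen}

We have shown that the number of edges is too coarse a statistic to identify a graph limit, even when it is observed in samples of all sizes. It is natural to ask whether some other bounded list of subgraph counts does better. Let $Y_{k,\ell}(W)$ be the random vector that records, for each graph $F$ on $\ell$ vertices, the number of induced copies of $F$ in $G(k,W)$.

\begin{problem}\label{openproblem}
Is there an $\ell$ such that any two graphons $U$ and $W$, for which $Y_{k,\ell}(U)$ and $Y_{k,\ell}(W)$ have the same distribution for every $k$, are weakly isomorphic?
\end{problem}

By Theorem \ref{theomain}, $\ell=2$ does not suffice. Theorem \ref{theorobust}(b) does not settle larger values of $\ell$, since it only makes the expectations of the two vectors agree. The difficulty in extending our argument appears already for $\ell=3$. In a sample of $W^2_S$, the number of paths of length two with one end labelled $C$ depends on which places in the sorted list are taken by the vertices with priority in $S$, and not only on how many such vertices there are. We do not know the answer even in this case.

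\end{document}
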